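\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\X}{\mathsf{X}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\is}{\;\mathbf{is}\;}
\newcommand{\ant}{\mathit{ant}}
\newcommand{\cons}{\mathit{cons}}
\newcommand{\ine}{\mathrm{in}}
\newcommand{\oute}{\mathrm{out}}
\newcommand{\nextf}{\mathrm{next}}
\newcommand{\prevf}{\mathrm{prev}}
\newcommand{\Ff}{F^{\rightarrow}}
\newcommand{\Fb}{F^{\leftarrow}}
\newcommand{\Ffw}{F_{\mathrm{fw}}}
\newcommand{\Fbi}{F_{\mathrm{bi}}}
\newcommand{\Fex}{F_{\mathrm{ex}}}
\newcommand{\Fwd}{\mathrm{Fwd}}
\newcommand{\Bwd}{\mathrm{Bwd}}
\newcommand{\modcl}{\models_{\mathrm{cl}}}
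\newcommand{\ok}{\mathsf{ok}}
\newcommand{\nin}{\mathsf{in}}
\newcommand{\nset}{\mathsf{set}}
\newcommand{\nreg}{\mathsf{reg}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\;}

\title{A Faithful Semantics for GSTE with\\ Backwards Propagation and Fairness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Generalised Symbolic Trajectory Evaluation (GSTE) verifies hardware against assertion graphs by simulation with abstract states. In its full form it first propagates information backwards, under fairness constraints, and then forwards.

Because of the abstraction, GSTE fails on some true properties. A semantics is \emph{faithful} if it makes true exactly the properties that the algorithm proves. Claessen and Roorda gave such a semantics for the forwards algorithm, and left backwards propagation and fairness open.

We give a faithful semantics for the full algorithm, for any number of fairness constraints and any finite abstraction. It represents behaviour by trees, and for netlists it has a purely Boolean form. We also show that the change of format is necessary. No closure semantics of the kind used by Claessen and Roorda is faithful to the full algorithm, and the nearest one belongs to an iterated algorithm, whose number of rounds we determine up to a constant factor. Moreover, one graph can replace another in all proofs exactly when the two are related by a form of fair simulation. Finally, all information lost by merging paths can be recovered by a finite unfolding of the graph, whose worst-case size is exponential in the size of the circuit.
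\end{abstract}

\section{Introduction}

A verification tool that uses abstraction will sometimes fail on a correct design. Its user then needs an account of what the tool can prove. This paper gives such an account for the backwards and fair forms of a well-known hardware verification method.

\subsection{Generalised Symbolic Trajectory Evaluation}

\emph{Symbolic Trajectory Evaluation} (STE) \cite{SB} simulates a circuit for a bounded number of steps, using the values $0$, $1$ and $\X$ (unknown). \emph{Generalised} STE (GSTE) \cite{YS02,YS03} removes the bound. A property is an \emph{assertion graph}. Each edge stands for one time step and has a label $A/C$, where the antecedent $A$ is assumed and the consequent $C$ is to be shown. A dot is an empty formula.

Take a memory cell with a register $\nreg$ whose input is $\nreg'=(\nset\wedge\nin)\vee(\neg\nset\wedge\nreg)$. The following graph is adapted from \cite{CR}.
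\begin{equation}\label{ag:cell}
\xymatrix@C=7em{
\mathsf{init}\ar[r]_{\nset\is 1/\nin\is a} &
v\ar@(ul,ur)^{\nset\is 0/\cdot}\ar[r]_{\nreg\is a/\cdot} &
w\ar@(ur,dr)}
\end{equation}
It says that a value $a$ read from the cell is the value last written. The consequent depends on a later antecedent, so information has to travel \emph{backwards}. The path that stays at $v$ for ever has to be excluded as well, which is done by declaring the loop at $w$ \emph{fair}.

\subsection{Earlier work on semantics for GSTE}

Yang and Seger \cite{YS02,YS03} call a graph true if, along each of a chosen set of paths, every run that meets the antecedents meets the consequents. The \emph{strong} semantics takes all finite paths, and the \emph{terminal} semantics those that end in designated edges. The \emph{normal} semantics takes all infinite paths, and the \emph{fair} semantics those that visit each of several sets of edges infinitely often. These are known as the \emph{$\forall$-semantics}. The GSTE algorithms are sound for them but not complete.

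Claessen and Roorda \cite{CR} gave a \emph{faithful} semantics for strong GSTE, that is, one for which the algorithm is both sound and complete. They single out certain labellings of the edges by abstract states, called \emph{trajectory graphs}. An assertion graph is true if each trajectory graph that satisfies its antecedents satisfies its consequents.

\subsection{GSTE model checking}

The full algorithm has two passes. A backwards pass strengthens the antecedents with what follows from the existence of a fair continuation. A forwards pass then simulates the circuit under the strengthened antecedents. Each pass stores one abstract state per edge, and so may lose information where paths part or meet.

Suppose that two registers $p$ and $q$ keep their values for ever, and that $g=p\wedge q$. Consider the graph
\begin{equation}\label{ag:hold}
\xymatrix@C=7em{
\mathsf{init}\ar[r]^{\cdot/g\is 0} &
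v\ar@(ul,ur)^{p\is 0/\cdot}\ar@(dl,dr)_{q\is 0/\cdot}}
\end{equation}
It is true on every infinite path. If the two loops together form one fair set, GSTE cannot prove it. If each loop is a fair set by itself, GSTE can. The $\forall$-semantics does not distinguish these cases.

\subsection{The problem}

The semantics of \cite{CR} covers neither example. That paper asks for a faithful semantics for backwards propagation and fairness, and for the extensions known as precise nodes and knots. We know of no later work that provides one. The most desirable answer would keep the format of \cite{CR} and only change the definition of a trajectory graph.

\subsection{Our contribution}

We replace trajectory graphs by \emph{trajectory trees}, and prove the following.
\begin{enumerate}
\item The tree semantics is faithful to strong, terminal, normal and fair GSTE, over every finite lattice of abstract states (Theorem~\ref{thm:main}). The fundamental theorem of \cite{CR} is the strong case. For netlists, the semantics can be stated with Boolean values only (Theorem~\ref{thm:bool}).
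\item The format of \cite{CR} cannot be kept, already for normal GSTE (Theorem~\ref{thm:rounds}). The smallest semantics in that format that contains ours is faithful to the algorithm that repeats both passes until nothing changes (Theorem~\ref{thm:cl}). For $N$ nodes and $|E|$ edges, this takes $\Theta(N|E|)$ rounds in the worst case.
\item A proof of one graph yields a proof of another, for all circuits and all choices of labels, exactly when the graphs are related by a form of fair simulation (Theorem~\ref{thm:sim}). This is decidable in polynomial time.
\item A graph is provable on each path separately exactly when some finite unfolding of it is provable (Theorem~\ref{thm:unfold}). The size $2^{O(N)}|E|$ of the unfolding is optimal up to the constant in the exponent.
\end{enumerate}
Descriptions of GSTE differ in details, such as the point at which states are merged. We therefore treat a class of algorithms. All claims of faithfulness refer to this class, as defined in Sections~\ref{sec:models} and~\ref{sec:alg}.

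\subsection{Other related work}

\subsubsection*{GSTE and its abstraction}
Sebastiani et al.\ \cite{SSTV} identify GSTE with a partitioned form of symbolic model checking, whose treatment of fairness goes back to Emerson and Lei \cite{EL}. Hu, Casas and Yang \cite{HCY} study implication between assertion graphs. Both works concern the $\forall$-semantics. Smith \cite{Smith} gives a specification logic for GSTE, and Chen et al.\ \cite{Chen} refine its abstraction automatically.

\subsubsection*{Fixpoints and data flow analysis}
Nested fixpoints over lattices can be characterised by games \cite{BKMP}. Our Lemma~\ref{lem:pass} is an instance of this idea, with a direct proof. The gap between fixpoints and paths is that of Kam and Ullman \cite{KU}, and narrowing it by splitting the graph is also classical \cite{HR}. Alternating forwards and backwards analyses is due to Cousot; see \cite{CC}. Our Boolean form is related to the connection between arc consistency and trees \cite{FV}. The unfolding combines backwards determinism \cite{CM} with breakpoints \cite{MH}.

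\subsubsection*{Simulation}
Fair simulation and its relation to fair trees are due to Henzinger, Kupferman and Rajamani \cite{HKR}. Simulation is known to govern inequalities between least fixpoint expressions \cite{Esik}, and the comparison of path-complete certificates in control theory \cite{PJ,AJZA}. Theorem~\ref{thm:sim} is of the same kind. It has to combine two directions of time with fairness, and to realise every failure of simulation by a netlist.

\subsection{Structure of this paper}

Section~2 introduces circuit models and assertion graphs, and Section~3 defines the semantics. Section~4 compares it with reasoning path by path, and uses it to compare graphs. Section~5 proves faithfulness and treats trajectory graphs. Sections~6 and~7 list open questions and conclude.

\section{Preliminaries}

\subsection{Values and circuit states}

\head{Values} We identify a value with the set of Booleans that it \emph{allows}. So $\X$ allows both, $0$ and $1$ allow themselves, and the over-constrained value $\T$ allows none. We write $v\le w$ if $v$ allows all that $w$ allows. Thus $\sqcap$ is union and $\sqcup$ is intersection.

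\head{States} A \emph{state} maps the nodes of a circuit to values. States are ordered point-wise, with least element $\bot$ and greatest element $\top$. A state $s$ satisfies $n\is b$ if $s(n)\ge b$, as in the simple semantics of \cite{CR}.

\head{Netlists} A node is an input, a register, or the output of an AND-, OR- or NOT-gate. The gates form an acyclic network, and the inputs of a gate are distinct. Each register $n$ has an input node $n'$, and different registers have different input nodes. A Boolean state is \emph{consistent} if it respects all gates. A \emph{run} is a sequence of consistent Boolean states in which $n$ always has the previous value of $n'$.

Let $\nextf(s)$ give each register $n$ the value $s(n')$, and let $\prevf(s)$ give each $n'$ the value $s(n)$. Both give $\X$ to all other nodes.

\subsection{Closure functions}

A \emph{closure function} on a lattice is a monotonic, idempotent function $F$ with $F(s)\ge s$. Its fixpoints are called \emph{closed}. It describes what a simulator derives within one time step.

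The usual simulators have a common description. A \emph{window} consists of a set of nodes, a set of Boolean assignments to them called \emph{rows}, and a subset of the nodes which it \emph{updates}. Given some windows, call a state closed if the following holds for each of them: whenever the state allows $b$ at an updated node $n$, it allows all entries of some row with value $b$ at $n$. The closed states include $\top$ and are preserved by $\sqcap$. Taking the least closed state above $s$ therefore defines a closure function. We use three instances.
\begin{itemize}
\item $\Ffw$ has one window for each gate. The rows form its truth table, and only the output is updated. This is the induced closure function of \cite{CR}.
\item $\Fbi$ has the same windows, but all their nodes are updated. Information then passes through gates in both directions.
\item $\Fex$ has one window, which contains and updates all nodes. Its rows are the consistent Boolean states. This simulator is exact within a time step.
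\end{itemize}
Consistent Boolean states are closed for all three.

\subsection{Circuit models}\label{sec:models}

We also need to say what follows about a state if the previous state, or the next one, is described by some member of a set $S$.

\begin{definition}
A \emph{circuit model} $M$ consists of a finite lattice $L$ of states, a closure function $F$, and closure functions $\Ff_S$ and $\Fb_S$ for every $S\subseteq L$. For $D=\Ff$ and $D=\Fb$ we require:
\begin{itemize}
\item[(M1)] $F\le D_S$;
\item[(M2)] if each member of $S'$ is above some member of $S$, then $D_S\le D_{S'}$.
\end{itemize}
\end{definition}

\begin{example}
Take any $L$ and $F$, and any monotonic functions $\nextf$ and $\prevf$ on $L$. One may merge \emph{early} or \emph{late}:
\[
\Ff_S(s)=F\Bigl(s\sqcup\bigsqcap_{t\in S}\nextf(t)\Bigr)
\qquad\text{or}\qquad
\Ff_S(s)=\bigsqcap_{t\in S}F(s\sqcup\nextf(t)),
\]
and likewise for $\Fb_S$ with $\prevf$. Each choice gives a circuit model, since $s\mapsto F(s\sqcup c)$ is a closure function and so is any point-wise meet of closure functions. Early merging is used in \cite{CR}. The abstract models of Yang and Seger arise when $F$ is the identity and $\nextf$, $\prevf$ are abstract image and pre-image functions. \qed
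\end{example}

A \emph{standard model} of a netlist uses four-valued states, one of $\Ffw,\Fbi,\Fex$, and early merging. In it, $\Ff_S(s)=s$ holds iff $s$ is closed and $s\ge\bigsqcap_{t\in S}\nextf(t)$. For $S=\emptyset$ this means $s=\top$. For other $S$ the inequality is the \emph{support condition}:
\begin{quote}
every value that $s$ allows at a register $n$ is allowed at $n'$ by some member of $S$.
\end{quote}
For $\Fb_S$, exchange $n$ and $n'$.

\subsection{Assertion graphs}

An \emph{assertion graph} $G$ is a finite directed multigraph with edge set $E$. It has a set of \emph{initial} edges, a set of \emph{terminal} edges, \emph{fair sets} $E_1,\dots,E_k\subseteq E$ with $k\ge1$, and an antecedent and a consequent on each edge. In pictures, the initial edges are those leaving $\mathsf{init}$. We write $\ine(e)$ and $\oute(e)$ for the sets of edges that can precede and follow $e$ in a path.

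A \emph{sequence graph} is a function $E\to L$; these are ordered point-wise. Labels may contain symbolic constants, such as $a$ in (\ref{ag:cell}), and a graph is true if it is true for each valuation of them. We fix a valuation and identify each formula with the weakest state satisfying it. The labels are then two sequence graphs, $\ant$ and $\cons$.

An infinite path is \emph{fair} if it meets each $E_j$ infinitely often. A path is \emph{complete} if it starts with an initial edge and either ends with a terminal edge or is infinite and fair. The $\forall$-semantics quantifies over runs along complete paths. Strong GSTE makes all edges terminal, and terminal GSTE takes the single fair set $\emptyset$. Fair GSTE has no terminal edges, and normal GSTE is fair GSTE with the single fair set $E$. A graph is \emph{trim} if every edge is on a complete path.

\head{Precise nodes and knots} These extensions \cite{YG,NHY} keep states apart according to a valuation $\pi$ of some registers, or of variables that may be rebound. We model them by an expanded graph, in which an edge $e$ from $v$ to $w$ has copies from $(v,\pi)$ to $(w,\pi')$. For each precise register $n$, the copy has the further antecedents $n\is\pi(n)$ and $n'\is\pi'(n)$. For knots, the labels are evaluated under $\pi$, and $\pi'$ may differ from $\pi$ only in variables rebound at $e$. Copies inherit being initial, terminal or fair. The result is again an assertion graph, so our results apply to it.

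\section{A Faithful Semantics for Fair GSTE}

In the $\forall$-semantics, a state in a counter-example has one predecessor and one successor. The abstraction forgets which values belong together, so different values of a state may be explained by different neighbours. We therefore let both the past and the future branch.

\subsection{Trajectory trees}

The two \emph{directions} are treated together, with the following terminology.
\[
\begin{array}{l|cccc}
 & \text{neighbours of }e & \text{end edges} & \text{fair sets} & D_S\\ \hline
\text{past} & \ine(e) & \text{initial} & \text{the single set }\emptyset & \Ff_S\\
\text{future} & \oute(e) & \text{terminal} & E_1,\dots,E_k & \Fb_S
\end{array}
\]

\begin{definition}
A \emph{trajectory tree} in a given direction is a rooted tree, possibly infinite and infinitely branching. Each of its \emph{points} $x$ carries an edge $e_x$ and a state $s_x$, such that:
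\begin{itemize}
\item[(T1)] if $e_x$ is an end edge, then $x$ has no children and $F(s_x)=s_x$;
\item[(T2)] otherwise the children of $x$ lie on neighbours of $e_x$, and $D_S(s_x)=s_x$, where $S$ is the set of their states;
\item[(T3)] every infinite branch meets each fair set infinitely often.
\end{itemize}
The tree \emph{satisfies} a sequence graph $\Sigma$ if $s_x\ge\Sigma(e_x)$ for all $x$.
\end{definition}

We speak of \emph{past trees} and \emph{future trees}. A past tree has no infinite branch. By (M1), all states in a tree are closed under $F$. A single point with state $\top$ is a tree on any edge.

\subsection{Satisfiability}

\begin{definition}\label{def:sat}
An \emph{execution} is a past tree together with, for each of its points $x$, a future tree whose root has edge $e_x$ and a state $\le s_x$. It satisfies $\ant$ if all these future trees do, and it satisfies $\cons$ if the past tree does. We write $M\models G$ if every execution that satisfies $\ant$ satisfies $\cons$.
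\end{definition}

In an execution that satisfies $\ant$, the past tree satisfies $\ant$ too. By passing to a subtree, we may assume that a counter-example violates $\cons$ at its root.

\begin{example}
Consider graph (\ref{ag:hold}) in a standard model, and write states as the values of $p$ and $q$. Put $11$ on the initial edge. Give it a child $01$ on the loop that demands $p\is0$, and a child $10$ on the other loop, and let each child repeat itself for ever. The second child supports $p=1$ and the first supports $q=1$. If the loops form one fair set, this is a future tree, and we have a counter-example.

Now let each loop be a fair set. If the root of a future tree allows $p=1$, the support condition gives an infinite branch that allows $p=1$ throughout. If the tree satisfies $\ant$, this branch misses the first loop, against (T3). So $p\is0$, and hence $g\is0$, holds in every execution that satisfies $\ant$. \qed
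\end{example}

\subsection{A Boolean form}

For a standard model, abstract states can be removed from the semantics. A \emph{Boolean tree} in a given direction has points labelled $(e,n,b)$, read as ``node $n$ has the Boolean value $b$ on edge $e$''. Such a point has the following children.
\begin{itemize}
\item For each window that updates $n$, one row $r$ with $r(n)=b$ is chosen. There is a child $(e,m,r(m))$ for every other node $m$ of the window.
\item If $e$ is not an end edge, there may be one further child, reached by a \emph{register step}. In the past direction it is present iff $n$ is a register, and is $(f,n',b)$ for some $f\in\ine(e)$. In the future direction it is present iff $n=m'$ for a register $m$, and is $(f,m,b)$ for some $f\in\oute(e)$.
\end{itemize}
Every branch with infinitely many register steps must meet each fair set infinitely often. A sequence graph $\Sigma$ \emph{allows} $(e,n,b)$ if $\Sigma(e)$ allows $b$ at $n$.

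\begin{theorem}\label{thm:bool}
Let $M$ be a standard model and let $G$ be trim. Then $M\not\models G$ iff there is a Boolean past tree such that
\begin{enumerate}
\item its root is not allowed by $\cons$, and
\item each of its points is the root of a Boolean future tree all of whose points are allowed by $\ant$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $x$ be a point of a trajectory tree such that $s_x$ allows $b$ at $n$. We can grow a Boolean tree from $(e_x,n,b)$, keeping with each new point a point of the trajectory tree that has the same edge and allows its value. For a window we stay at the same point and use that its state is closed. For a register step we move to a child, by the support condition. A branch with infinitely many register steps follows an infinite branch of the trajectory tree, so (T3) gives the condition on it.

Given a counter-example, apply this to the past tree and to a value that its root allows and $\cons$ does not. Each resulting point is kept with some point $x$. The root of the future of $x$ has a state $\le s_x$, so it allows the same value, and we apply the construction again. This proves one implication.

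For the other, take a non-empty family of Boolean trees of one direction, with their roots on one edge. Cut them at the register steps, and unite the pieces containing the roots. Each piece lies on one edge. Give it the state that allows exactly the values occurring in it, which is closed. The register steps arrange the pieces in a tree. To each piece on a non-end edge, add a childless child with state $\top$ on a neighbouring edge; one exists because $G$ is trim. Now (T1) holds, and (T2) holds by the support condition. An infinite branch of pieces comes from a branch with infinitely many register steps, so (T3) holds.

Apply this to the given Boolean past tree. Then apply it, for each of its pieces, to the family of future trees of the points in that piece. The root state obtained allows all that the piece allows. Let each added point of the past tree be its own future. The result is an execution that satisfies $\ant$ and violates $\cons$.
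\end{proof}

\begin{example}
Take graph (\ref{ag:cell}) with $\Fbi$. Suppose that $\nin=\neg a$ on the first edge has a Boolean future allowed by $\ant$. Since $\nset=0$ is not allowed there, the rows chosen at the gates lead to $\nreg'=\neg a$. The register step cannot enter the edge to $w$, so it enters the loop at $v$, where the gates again lead to $\nreg'=\neg a$. We obtain a branch that stays at $v$ for ever, which is not fair. So the graph is true. \qed
\end{example}

\section{Comparing Paths and Graphs}

The results of this section concern $\models$. By Theorem~\ref{thm:main}, whose proof does not use them, they are also statements about what the algorithm can prove.

\subsection{Comparing with single paths}

We write $\Ff_s$ for $\Ff_{\{s\}}$, and put $\Ff_*=F$ for a new symbol $*$. The same conventions apply to $\Fb$. A \emph{trajectory} along a complete path $e_0,e_1,\dots$ is a pair of sequences of states with
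\[
\theta_i\le\sigma_i,\qquad \theta_i=\Fb_{\theta_{i+1}}(\theta_i),\qquad \sigma_i=\Ff_{\sigma_{i-1}}(\sigma_i),
\]
where terms outside the path are read as $*$. We say that $G$ holds \emph{pathwise} if, for each complete path and each trajectory along it with $\theta_i\ge\ant(e_i)$ for all $i$, we have $\sigma_i\ge\cons(e_i)$ for all $i$. In a standard model every run is a trajectory with $\theta=\sigma$. So a graph that holds pathwise is true in the $\forall$-semantics.

\begin{proposition}\label{prop:paths}
If $M\models G$, then $G$ holds pathwise.
\end{proposition}

\begin{proof}
The chain $\sigma_i,\sigma_{i-1},\dots$, cut at the first initial edge, is a past tree. The chain $\theta_j,\theta_{j+1},\dots$, cut at the first terminal edge if there is one, is a future for its point $j$. Together they form an execution.
\end{proof}

The converse fails, as graph (\ref{ag:hold}) with $\Fbi$ shows. It becomes true if we may redraw the graph. An \emph{unfolding} of $G$ is an assertion graph $H$ with a label-preserving map from its edges to those of $G$ that maps the complete paths of $H$ onto those of $G$.

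\begin{theorem}\label{thm:unfold}
$G$ holds pathwise in $M$ iff $M\models H$ for some unfolding $H$ of $G$. One can take $H$ with at most $2|E|(|L|+1)^3$ edges and one additional fair set.
\end{theorem}

\begin{proof}
A graph holds pathwise iff its unfoldings do, so Proposition~\ref{prop:paths} gives one implication. For the other, suppose that $G$ holds pathwise. We let $H$ guess the information that will arrive from the future, and use the new fair set to make it justify each guess in finite time.

\emph{The graph.} An edge of $H$ is a tuple $(e,p,q,r,c)$ with $e\in E$, $p,q,r\in L\cup\{*\}$ and $c\in\{0,1\}$. It has the labels of $e$, and is a \emph{checkpoint} if $c=1$. Put
\[
\hat q=\Fb_q(\ant(e)),\qquad \hat r=\Fb_r(\ant(e)),\qquad \hat p=\Ff_p(\hat q).
\]
We admit the tuple under three conditions: $p=*$ only if $e$ is initial; $q=*$ iff $r=*$, and this only if $e$ is terminal; and $c=1$ only if $\hat r=\hat q$. If $e$ leads from $v$ to $w$, the tuple leads from $(v,p,\hat q,r^-)$ to $(w,\hat p,q,r)$, where $r^-=\bot$ at a checkpoint and $r^-=\hat r$ otherwise. It is initial if $p=*$ and terminal if $q=*$. The fair sets are the pre-images of the $E_j$ and the set of checkpoints. Finally, delete all edges that are on no complete path.

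A complete path of $H$ projects to one of $G$, and the states $\hat q$ and $\hat p$ form a trajectory along it. Hence $\hat p\ge\cons(e)$ on every edge of $H$.

\emph{Complete paths lift.} For a finite path, take $c=0$ and $r=q$, compute $q$ from the end, and then compute $p$ from the start. For an infinite path, define
\[
\theta_m^m=\bot,\qquad \theta_i^m=\Fb_{\theta_{i+1}^m}(\ant(e_i))\quad(i<m).
\]
By (M2), $\theta_i^m$ increases with $m$. Its eventual value $\theta_i$ satisfies $\theta_i=\Fb_{\theta_{i+1}}(\ant(e_i))$. Choose $0=m_0<m_1<\cdots$ with $\theta_{m_l}^{m_{l+1}}=\theta_{m_l}$. For $m_l\le i<m_{l+1}$, take $q=\theta_{i+1}$ and $r=\theta_{i+1}^{m_{l+1}}$, with $c=1$ iff $i=m_l$. Computing $p$ from the start gives a complete path of $H$. So $H$ is an unfolding.

\emph{$M$ satisfies $H$.} Consider a point $x$ of a future tree that satisfies $\ant$. If its edge is terminal, then $s_x\ge\hat q=\hat r$. Otherwise (M2) shows that $s_x\ge\hat r$ if all children have states $\ge r$, and that $s_x\ge\hat q$ if all children have states $\ge q$.

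So a point with $s_x\not\ge\hat r$ has a child whose state is not above $r$. Then $r\ne\bot$, so the child is not on a checkpoint, and $r$ is the child's own $\hat r$. Repeating this contradicts (T3). Hence $s_x\ge\hat r$ everywhere, and $s_x\ge\hat q$ on checkpoints. Similarly, a point with $s_x\not\ge\hat q$ has a child with the same defect. This would give an infinite branch without checkpoints, so $s_x\ge\hat q$ everywhere.

In an execution that satisfies $\ant$, all past points therefore have $s_x\ge\hat q$. A past point with $s_x\not\ge\hat p$ cannot be on an initial edge, and by (M2) it has a child with the same defect. As there is no infinite branch, $s_x\ge\hat p\ge\cons(e_x)$ at every past point.
\end{proof}

For a standard model with $N$ nodes, $|L|=4^N$. Exponential size cannot be avoided.

\begin{example}
Take two shift registers of length $n$, with separate inputs, and an output that tests their contents for equality. Let $G$ consist of $n$ consecutive pairs of parallel edges, followed by a terminal edge whose consequent is that the output is $1$. In each pair, one edge sets both inputs to $0$ and the other sets both to $1$. Then $G$ holds pathwise.

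Suppose that, in an unfolding, lifts of two different complete paths end in the same edge. Take a run along each. Fill the first shift register as at the end of the first run, and the second as at the end of the second. This gives a consistent state with output $0$. It is the root of a counter-example whose past consists of the two runs. So a true unfolding needs $2^n$ edges, while $N=O(n)$. \qed
\end{example}

\subsection{Comparing assertion graphs}

We now ask which changes to a graph can never destroy a proof. A \emph{scheme} is an assertion graph with a letter on each edge in place of its labels. An \emph{instance} assigns an antecedent and a consequent to each letter.

Let $G$ and $H$ be trim schemes. The \emph{future game} is played on pairs $(e,f)$ of an edge of $H$ and an edge of $G$. At each pair, the first applicable rule is used.
\begin{enumerate}
\item If $e$ and $f$ have different letters, Spoiler wins.
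\item If $f$ is terminal, Duplicator wins.
\item If $e$ is terminal, Spoiler wins.
\item Spoiler chooses $e'\in\oute(e)$, then Duplicator chooses $f'\in\oute(f)$, and play continues at $(e',f')$.
\end{enumerate}
Spoiler wins an infinite play iff its path in $H$ is fair and its path in $G$ is not. Let $\preceq$ be the largest relation such that $e\preceq f$ implies:
\begin{itemize}
\item[(S1)] Duplicator has a winning strategy from $(e,f)$;
\item[(S2)] if $f$ is not initial, then $e$ is not initial, and for each $e'\in\ine(e)$ there is $f'\in\ine(f)$ with $e'\preceq f'$.
\end{itemize}

\begin{theorem}\label{thm:sim}
Let $G$ and $H$ be trim schemes, and let $F$ be $\Fbi$ or $\Fex$. The following are equivalent.
\begin{enumerate}
\item For each edge $e$ of $H$ there is an edge $f$ of $G$ with $e\preceq f$.
\item For all circuit models $M$ and all instances, $M\models G$ implies $M\models H$.
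\item The same holds for all standard models with closure function $F$.
\end{enumerate}
\end{theorem}

The future game is a fair simulation game for generalised B\"uchi conditions, and such games can be solved in polynomial time \cite{KPP}. So the first condition is decidable in polynomial time.

The proof uses \emph{implication circuits}. In these, the input node of each register is an input of the circuit. We call the inputs and the registers \emph{pins}. The gates compute $\ok=\bigwedge(\neg y\vee z)$, over a given set of implications $y\to z$ between pins. Each Boolean assignment to the pins extends to exactly one consistent state.

\begin{lemma}\label{lem:imp}
Let $s$ be closed under $\Fbi$ or $\Fex$ and satisfy $\ok\is1$, and let $y\to z$ be one of the implications. If $s$ allows $y=1$, it allows $z=1$. If it allows $z=0$, it allows $y=0$.
\end{lemma}

\begin{proof}
A state closed under $\Fex$ is closed under $\Fbi$. If $s$ allowed $\neg y\vee z$ to be $0$, the windows of the AND-gates would make it allow $\ok=0$. So every allowed row of this OR-gate has output $1$. Both claims follow from its window and that of the NOT-gate.
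\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
Assume (1), and take a counter-example for $H$ that violates $\cons$ at its root. Move the root to an edge of $G$ given by (1). Move the other past points by (S2), deleting the descendants of any point that lands on an initial edge. Move each future tree by a winning strategy of Duplicator, taking its branches as Spoiler's choices and cutting it at terminal edges. States and letters are unchanged, and infinite branches stay fair. We obtain a counter-example for $G$, which proves (2). Clearly (2) implies (3).

Now suppose that $e_0\preceq f$ holds for no $f$. We construct a circuit and an instance for which $G$ is true and $H$ is false.

\emph{Claims.} We use the theorem of B\"uchi and Landweber \cite{BL}: if, in a game on a finite graph, the winner of an infinite play depends only on the positions visited infinitely often, then from each position one player wins with a finite-memory strategy. Fix such a strategy for Spoiler that wins from all pairs violating (S1).

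A \emph{future claim} is a pair $(e,f)$, together with a memory state, that occurs in a play from such a pair following this strategy. It is a \emph{mismatch} if rule 1 applies and \emph{blocked} if rule 3 applies. Otherwise rule 4 applies. Then Spoiler's choice $e'$ is its \emph{move}, and the resulting claims, one for each $f'\in\oute(f)$, are its \emph{successors}.

To each pair with $e\not\preceq f$ we assign a claim $[e,f]$. If (S1) fails, it is the future claim at which the strategy starts. The other pairs are those removed when $\preceq$ is computed by deleting violations of (S2) one at a time. For each of them we introduce a \emph{past claim}. Here $f$ is not initial. If $e$ is initial, the claim is \emph{blocked}. Otherwise there is a \emph{move} $e'\in\ine(e)$ such that all pairs $(e',f')$ with $f'\in\ine(f)$ were excluded earlier, and their claims are the \emph{successors}. There is no infinite chain of successors among past claims.

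\emph{The circuit.} Take an input $z$, and an input $u_q$ for each claim $q$. For each claim other than a mismatch, take a register with pins $d_q$ and $c_q$. For a future claim, $d_q$ is the input of the register and $c_q$ its output; for a past claim it is the other way round. The implications are
\[
z\to u_{[e_0,f]}\ \text{ for all }f,\qquad u_q\to d_q,\qquad c_q\to u_{q'}\ \text{ for all successors }q'\text{ of }q.
\]
The antecedent of a letter $a$ demands $\ok\is1$, $c_q\is0$ for all blocked $q$, and $u_q\is0$ for all $q$ whose edge in $H$ does not carry $a$. The consequent of every letter is $z\is0$.

\emph{$G$ is true.} Take an execution that satisfies $\ant$. Say that a point \emph{realises} $q$ if it lies on the $G$-edge of $q$ and allows $u_q=1$. Suppose that a point realises a claim $q$ of the same direction as its tree. By the antecedent, $q$ is not a mismatch, and so the point is not on an end edge. It allows $d_q=1$ by Lemma~\ref{lem:imp}, so some child allows $c_q=1$. Hence $q$ is not blocked, and this child allows $u_{q'}=1$ for all successors $q'$. In particular, it realises the successor that belongs to its own edge.

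If a past point on an edge $f$ allows $z=1$, it realises $[e_0,f]$. Following successors, we reach a past point that realises a future claim. The root of its future realises that claim too. Continuing gives an infinite branch, which is fair in $G$. But this branch is also the $G$-path of a play won by Spoiler, a contradiction.

\emph{$H$ is false.} We describe consistent Boolean states by the set of pins that are $1$. Let $A_0$ consist of $z$, all $u_{[e_0,f]}$, and the corresponding pins $d$. For a claim $q$ with a move, let $A_q$ consist of $c_q$, the pins $u_{q'}$ of its successors, and the corresponding pins $d$. Then $A_0$ satisfies the antecedent on $e_0$, and $A_q$ satisfies it on the move of $q$. The states $\emptyset$ and $\{d_q\}$ satisfy all antecedents.

Grow a past tree from $A_0$ on $e_0$. For each of its points, grow a future tree from the same edge and state. In both directions, a point that is not on an end edge and has no children yet receives the following.
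\begin{itemize}
\item A \emph{padding} chain with state $\emptyset$, which follows a complete path through its edge, up to the first end edge if there is one. This supports all register values $0$.
\item For each claim $q$ of the direction of the tree with $d_q=1$, a child with state $A_q$ on the move of $q$. This supports $d_q=1$. The move exists, since the point is on the $H$-edge of $q$ and this is not an end edge.
\item In a future tree, if $c_q=1$ for a past claim $q$, a second padding chain whose first state is $\{d_q\}$ instead of $\emptyset$. This supports $c_q=1$.
\end{itemize}
No other support is needed, because $c_q=1$ for a future claim $q$ does not occur in the past tree. Padding chains are finite in the past, and finite or fair in the future. An infinite branch that avoids them follows a chain of successors. This is impossible in the past tree. In a future tree it follows a play won by Spoiler, so it is fair in $H$. We have built an execution that satisfies $\ant$ and has $z=1$ at its root.
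\end{proof}

\begin{example}
Let $G$ have an initial edge $a$ followed by two parallel terminal edges $b$ and $c$. Let $H$ consist of two disjoint paths $ab$ and $ac$. They have the same complete paths, read as words. Condition (1) holds, but fails when $G$ and $H$ are exchanged. So making the choice earlier never destroys a proof, and sometimes makes one possible. \qed
\end{example}

\section{GSTE Model Checking}

\subsection{The algorithm}\label{sec:alg}

Fix a direction, and let $E_1,\dots,E_k$ denote its fair sets. For sequence graphs $\Sigma$ and $Y$, define
\[
\Phi_j^\Sigma(Y)(e)=
\begin{cases}
F(\Sigma(e)), & e\text{ is an end edge},\\
D_S(\Sigma(e)), & \text{otherwise}.
\end{cases}
\]
Here $S$ consists of the states $\Sigma(f)$ for the neighbours $f$ of $e$ in $E_j$, and the states $Y(f)$ for the other neighbours. By (M2), $\Phi_j^\Sigma$ is monotonic. Let $R_j(\Sigma)$ be its greatest fixpoint, computed by iteration from $\top$. Note that $R_j(\Sigma)\ge\Sigma$.

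A \emph{pass} replaces $\Sigma$ by $R_j(\Sigma)$, choosing $j$ in any order, until no $R_j$ changes it. It terminates because $L$ is finite. We write $\Fwd(\Sigma)$ for the result in the past direction, where information flows forwards, and $\Bwd(\Sigma)$ for the result in the future direction.

\begin{definition}
The \emph{GSTE algorithm} accepts $G$ iff $\cons\le\Fwd(\Bwd(\ant))$.
\end{definition}

For normal GSTE, $R_1$ strengthens each antecedent using those on the following edges, so $\Bwd$ is the antecedent strengthening of Yang and Seger. For fair GSTE, it is the nested fixpoint of Emerson and Lei, computed edge by edge on abstract states. For standard models and the past direction, $R_1$ is the closure function $F^\circ$ for sequence graphs of \cite{CR}.

\subsection{Fundamental theorem of fair GSTE}

\begin{lemma}\label{lem:pass}
Let $Z$ be the result of a pass on $\Sigma$. For trajectory trees in the same direction:
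\begin{enumerate}
\item[(a)] every tree that satisfies $\Sigma$ satisfies $Z$;
\item[(b)] for every edge $e$, some tree with root $(e,Z(e))$ satisfies $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) It suffices to show that a tree satisfying $\Sigma$ satisfies $Y=R_j(\Sigma)$. Call a point $x$ \emph{bad} if $s_x\not\ge Y(e_x)$. On an end edge, $s_x=F(s_x)\ge F(\Sigma(e_x))=Y(e_x)$, so a bad point is not on an end edge.

Suppose that $x$ is not on an end edge and has no bad child outside $E_j$. Let $S'$ be the set of states of its children, and let $S$ be the set in the definition of $\Phi_j^\Sigma(Y)(e_x)$. Each member of $S'$ is above a member of $S$. By (M2),
\[
s_x=D_{S'}(s_x)\ge D_S(\Sigma(e_x))=Y(e_x).
\]
So every bad point has a bad child outside $E_j$. By (T3), there is no bad point.

(b) Put $Y_j^0=\top$ and $Y_j^{m+1}=\Phi_j^Z(Y_j^m)$. All these are above $Z$. Since $R_j(Z)=Z$, there is an $h\ge1$ with $Y_j^h=Z$ for all $j$. We build a tree whose points have tags $(f,j,m)$. Such a point lies on $f$ and has state $Y_j^m(f)$. The root has tag $(e,1,h)$.

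If $m=0$ or $f$ is an end edge, the point has no children. Otherwise it has a child on each neighbour $g$ of $f$. The tag of that child is $(g,j+1,h)$ if $g\in E_j$, where $k+1$ is read as $1$, and $(g,j,m-1)$ if $g\notin E_j$.

For $m=0$ the state is $\top$. For $m>0$ it is $F(Z(f))$ or $D_S(Z(f))$, where $S$ is exactly the set of states of the children. So (T1) and (T2) follow from idempotency. On an infinite branch $m$ cannot decrease for ever. Hence $j$ advances infinitely often, each time on an edge of $E_j$, and (T3) holds.
\end{proof}

So $Z(e)$ is the least root state of a tree on $e$ that satisfies $\Sigma$. In particular, passes are monotonic and do not depend on the order of the steps.

In the past direction, one step is enough. There $E_1=\emptyset$, so the construction in (b) also works with the iterates of $\Phi_1^\Sigma$. It gives a tree with root $(e,R_1(\Sigma)(e))$ that satisfies $\Sigma$. By (a), $\Fwd(\Sigma)=R_1(\Sigma)$.

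\begin{theorem}[Fundamental theorem of fair GSTE]\label{thm:main}
For every circuit model $M$ and every assertion graph $G$,
\[
M\models G\quad\Longleftrightarrow\quad\cons\le\Fwd(\Bwd(\ant)).
\]
\end{theorem}

\begin{proof}
Put $\Theta=\Bwd(\ant)$ and $\Sigma=\Fwd(\Theta)$. Suppose that $\cons\le\Sigma$, and take an execution that satisfies $\ant$. By Lemma~\ref{lem:pass}(a), its future trees satisfy $\Theta$. Hence so does its past tree. By (a) again, the past tree satisfies $\Sigma$, and therefore $\cons$.

Conversely, suppose that $M\models G$, and let $e$ be an edge. By (b), some past tree with root $(e,\Sigma(e))$ satisfies $\Sigma\ge\Theta$. Give each of its points $x$ a future with root $(e_x,\Theta(e_x))$ that satisfies $\Theta\ge\ant$, again by (b). This is an execution that satisfies $\ant$, so $\Sigma(e)\ge\cons(e)$.
\end{proof}

If all edges are terminal, $\Bwd$ only applies $F$ on each edge. All states in a tree are closed, so this does not change the result of $\Fwd$. With early merging, the test becomes $\cons\le F^\circ(\ant)$, which is the test in the fundamental theorem of \cite{CR}.

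\subsection{Trajectory graphs and the iterated algorithm}

We return to the question whether the format of \cite{CR} can be kept. Fix a model and a graph without its labels. A semantics is then a relation $A\Rightarrow C$ between sequence graphs. Call it a \emph{closure semantics} if there is a set of sequence graphs such that $A\Rightarrow C$ holds iff every member above $A$ is above $C$. The set may depend on the model and the graph in any way. Every closure semantics satisfies the \emph{cut rule}:
\[
\text{if }A\Rightarrow B\text{ and }A\sqcup B\Rightarrow C,\text{ then }A\Rightarrow C.
\]

\begin{definition}
A sequence graph $\Sigma$ is a \emph{trajectory graph} if each $(e,\Sigma(e))$ is the root of a past tree and of a future tree that both satisfy $\Sigma$. We write $M\modcl G$ if every trajectory graph above $\ant$ is above $\cons$.
\end{definition}

The \emph{iterated algorithm} starts from $\Sigma_0=\ant$ and computes $\Sigma_r=\Fwd(\Bwd(\Sigma_{r-1}))$ in round $r$. This sequence increases to a limit $\Sigma_*$, and the algorithm accepts iff $\cons\le\Sigma_*$.

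\begin{theorem}\label{thm:cl}
The iterated algorithm accepts $G$ iff $M\modcl G$. Moreover, $\modcl$ is the smallest relation that contains $\models$ and satisfies the cut rule.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:pass}, $\Sigma$ is a trajectory graph iff both passes leave it unchanged. Since $\Sigma_*\le\Bwd(\Sigma_*)\le\Fwd(\Bwd(\Sigma_*))=\Sigma_*$, the limit is a trajectory graph. By monotonicity, it is the least one above $\ant$. This proves the first claim.

The relation $\modcl$ is a closure semantics, and it contains $\models$ by Theorem~\ref{thm:main}. Let $\Rightarrow$ contain $\models$ and satisfy the cut rule. By Theorem~\ref{thm:main}, $\Sigma_r\Rightarrow\Sigma_{r+1}$ for each $r$. As $\ant\le\Sigma_r$, repeated cuts give $\ant\Rightarrow\Sigma_*$. If $\cons\le\Sigma_*$, then also $\Sigma_*\Rightarrow\cons$, and a last cut gives $\ant\Rightarrow\cons$.
\end{proof}

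The $\forall$-semantics satisfies the cut rule, so for standard models the iterated algorithm is sound for it. In a standard model with $N$ nodes, at most $2N|E|$ rounds change anything, since each of them removes an allowed value from some node on some edge. This bound is tight up to a constant factor.

\begin{theorem}\label{thm:rounds}
Let $F$ be $\Fbi$ or $\Fex$, and let $m,n\ge1$. There are a netlist with $O(n)$ nodes and a normal assertion graph with $m+2$ edges such that, in the standard model, $\cons\le\Sigma_*$ but $\cons\not\le\Sigma_{mn}$. Consequently, no closure semantics is faithful to the GSTE algorithm.
\end{theorem}

\begin{proof}
Take the implication circuit with registers $a_1,\dots,a_{n+1},b_1,\dots,b_n$ and implications
\[
a_i\to b_i,\qquad b_i'\to a_{i+1}'\quad(1\le i\le n),\qquad a_{n+1}\to a_1'.
\]
The graph is a path $e_0,\dots,e_m$ followed by a loop $e_{m+1}$, and only $e_0$ is initial. The antecedents are $\ok\is1$ on all edges and $a_1'\is1$ on $e_0$. The only consequent is $a_1'\is1$ on $e_m$.

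Write $y^t$ for the \emph{fact} that $y\is1$ holds on $e_t$. For $t=0,\dots,m-1$ in turn, list the facts
\[
(a_i')^t,\ a_i^{t+1},\ b_i^{t+1},\ (b_i')^t\quad\text{for }i=1,\dots,n,\qquad\text{and then}\qquad(a_{n+1}')^t,\ a_{n+1}^{t+1}.
\]
End the list with $(a_1')^m$. Each fact after the first follows from its predecessor by an implication or through a register. A trajectory graph $\Sigma$ has closed states, and for $t<m$ it satisfies $\Sigma(e_{t+1})\ge\nextf(\Sigma(e_t))$ and $\Sigma(e_t)\ge\prevf(\Sigma(e_{t+1}))$. By Lemma~\ref{lem:imp}, all facts in the list hold in $\Sigma_*$.

For $1\le r\le mn$, let $K_r$ be the prefix of the list that ends with the $r$-th fact of the form $b_i^{t+1}$. Let $J_r$ be $K_r$ without its last two facts. For such a prefix $K$, let $\Delta_K(e_t)$ be the meet of all consistent Boolean states with $\ok=1$ in which the facts of $K$ on $e_t$ hold. This state is closed. The prefix is closed under the implications, so one of the states in the meet has exactly these pins equal to $1$. Another has all pins equal to $1$. Hence $\Delta_K$ gives the value $1$ to the pins listed in $K$, and $\X$ to all other pins.

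Whenever $K_r$ contains a register input on $e_t$, it contains the register on $e_{t+1}$. So the states of $\Delta_{K_r}$, read back along the path from any edge, form a past tree. By Lemma~\ref{lem:pass}(a), $\Fwd$ leaves $\Delta_{K_r}$ unchanged. Whenever $J_r$ contains a register on $e_{t+1}$, it contains its input on $e_t$. So the states of $\Delta_{J_r}$, read along the path and then round the loop for ever, form a future tree, and $\Bwd$ leaves $\Delta_{J_r}$ unchanged.

We have $\ant\le\Delta_{J_1}$ and $J_1\subseteq K_1\subseteq J_2\subseteq\cdots\subseteq K_{mn}$. By induction and monotonicity, $\Sigma_r\le\Delta_{K_r}$ for $1\le r\le mn$. The last fact of the list is not in $K_{mn}$, so $\cons\not\le\Sigma_{mn}$.

In particular, $\models$ differs from $\modcl$ on this model and graph. By Theorem~\ref{thm:cl} it violates the cut rule, so it is not a closure semantics.
\end{proof}

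\section{Future Work}

\subsubsection*{Reasoning about assertion graphs}
Theorem~\ref{thm:sim} treats labels as uninterpreted letters. With fixed formulas as labels, further implications hold, for instance because the consequent of one edge may supply the antecedent of another. We have not characterised these.

\subsubsection*{Debugging and refinement}
The Boolean trees of Theorem~\ref{thm:bool} show where a failed proof relies on several different paths at once. It would be useful to turn this into a method for finding a small unfolding, since the general construction of Theorem~\ref{thm:unfold} is exponential. The same trees could be the objects searched for by a SAT-based model checker.

\section{Conclusion}

GSTE with backwards propagation and fairness proves exactly those assertion graphs that have no counter-example with a branching past and branching fair futures. This extends the faithful semantics of Claessen and Roorda from the strong case to all four forms of GSTE.

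Their format of trajectory graphs does not extend to the two-pass algorithm, because that algorithm does not satisfy the cut rule. It does extend to the iterated algorithm. The tree semantics also determines which changes to a graph preserve all proofs, and shows that the loss caused by merging paths can always be removed by a finite unfolding.

\begin{thebibliography}{99}

\bibitem{AJZA} M.~Anand, R.~Jungers, M.~Zamani and F.~Allg\"ower. On the completeness and ordering of path-complete barrier functions. arXiv:2503.19561, 2025.

\bibitem{BKMP} P.~Baldan, B.~K\"onig, C.~Mika-Michalski and T.~Padoan. Fixpoint games on continuous lattices. \emph{Proc. ACM Program. Lang.} 3(POPL), 2019.

\bibitem{BL} J.~R.~B\"uchi and L.~H.~Landweber. Solving sequential conditions by finite-state strategies. \emph{Trans. Amer. Math. Soc.} 138, 1969.

\bibitem{CM} O.~Carton and M.~Michel. Unambiguous B\"uchi automata. \emph{Theoret. Comput. Sci.} 297, 2003.

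\bibitem{Chen} Y.~Chen, Y.~He, F.~Xie and J.~Yang. Automatic abstraction refinement for generalized symbolic trajectory evaluation. In \emph{FMCAD}, 2007.

\bibitem{CR} K.~Claessen and J.-W.~Roorda. A faithful semantics for generalised symbolic trajectory evaluation. \emph{Log. Methods Comput. Sci.} 5(2:1), 2009.

\bibitem{CC} P.~Cousot and R.~Cousot. Abstract interpretation and application to logic programs. \emph{J. Logic Programming} 13, 1992.

\bibitem{EL} E.~A.~Emerson and C.-L.~Lei. Efficient model checking in fragments of the propositional mu-calculus. In \emph{LICS}, 1986.

\bibitem{Esik} Z.~\'Esik. Axiomatizing the least fixed point operation and binary supremum. In \emph{CSL}, 2000.

\bibitem{FV} T.~Feder and M.~Y.~Vardi. The computational structure of monotone monadic SNP and constraint satisfaction. \emph{SIAM J. Comput.} 28(1), 1998.

\bibitem{HKR} T.~A.~Henzinger, O.~Kupferman and S.~K.~Rajamani. Fair simulation. \emph{Inform. and Comput.} 173(1), 2002.

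\bibitem{HR} L.~H.~Holley and B.~K.~Rosen. Qualified data flow problems. \emph{IEEE Trans. Software Eng.} 7(1), 1981.

\bibitem{HCY} A.~J.~Hu, J.~Casas and J.~Yang. Reasoning about GSTE assertion graphs. In \emph{CHARME}, LNCS 2860, 2003.

\bibitem{KU} J.~B.~Kam and J.~D.~Ullman. Monotone data flow analysis frameworks. \emph{Acta Inform.} 7, 1977.

\bibitem{KPP} Y.~Kesten, N.~Piterman and A.~Pnueli. Bridging the gap between fair simulation and trace inclusion. \emph{Inform. and Comput.} 200(1), 2005.

\bibitem{MH} S.~Miyano and T.~Hayashi. Alternating finite automata on $\omega$-words. \emph{Theoret. Comput. Sci.} 32, 1984.

\bibitem{NHY} K.~Ng, A.~J.~Hu and J.~Yang. Generating monitor circuits for simulation-friendly GSTE assertion graphs. In \emph{ICCD}, 2004.

\bibitem{PJ} M.~Philippe and R.~M.~Jungers. A complete characterization of the ordering of path-complete methods. In \emph{HSCC}, 2019.

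\bibitem{SSTV} R.~Sebastiani, E.~Singerman, S.~Tonetta and M.~Y.~Vardi. GSTE is partitioned model checking. \emph{Form. Methods Syst. Des.} 31, 2007.

\bibitem{SB} C.-J.~H.~Seger and R.~E.~Bryant. Formal verification by symbolic evaluation of partially-ordered trajectories. \emph{Form. Methods Syst. Des.} 6(2), 1995.

\bibitem{Smith} E.~Smith. A logic for GSTE. In \emph{FMCAD}, 2007.

\bibitem{YG} J.~Yang and A.~Goel. GSTE through a case study. In \emph{ICCAD}, 2002.

\bibitem{YS02} J.~Yang and C.-J.~H.~Seger. Generalized symbolic trajectory evaluation: abstraction in action. In \emph{FMCAD}, LNCS 2517, 2002.

\bibitem{YS03} J.~Yang and C.-J.~H.~Seger. Introduction to generalized symbolic trajectory evaluation. \emph{IEEE Trans. VLSI Systems} 11(3), 2003.

\end{thebibliography}

\end{document}
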